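# Open-Loop Multi-Antenna Ad Hoc Networks with Optimal Receivers: Exact Outage Probability and Sharp Scaling Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies open-loop multi-antenna links in Poisson ad hoc networks when the receiver is optimal among those that treat interference as noise. Existing exact outage expressions describe the scalar signal-to-interference-and-noise ratio (SINR) of one stream. We derive the exact law of the whole SINR matrix, for any numbers of antennas and streams and any noise level. It contains the known results for maximum ratio combining (MRC), zero forcing (ZF) and minimum-mean-squared-error (MMSE) receivers, and it gives the exact outage probability of joint decoding. We then optimize over all open-loop linear space-time schemes. With $N$ antennas per node, the maximum throughput is $(1+o(1))c_*N$ for an explicit constant $c_*$. Without noise, the best transmission capacity at a small outage constraint $\epsilon$ has order $\epsilon^{2/(\alpha N^2)}$, where $\alpha$ is the path loss exponent. Single-stream MMSE gives order $\epsilon^{1/N}$.

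**Keywords:** Ad hoc networks, joint decoding, multiple antennas, random matrices, throughput, transmission capacity.

## I. Introduction

An antenna array can carry several streams, protect a link against fading, or suppress interference. In an ad hoc network these uses compete, because each extra stream also disturbs every other link. The standard way to quantify this tradeoff is to place the transmitters according to a Poisson point process (PPP), and to evaluate outage probability, throughput and transmission capacity [2].

One line of work assumes that each receiver knows only its own channel. Louie, McKay and Collings [1, Theorem 1] obtained the exact distribution of a scalar SINR built from gamma variables, which covers spatial multiplexing with MRC and ZF. They showed that the transmission capacity of these receivers is proportional to $\epsilon$ and grows at best linearly in $N$. Nonlinear receivers and sum-rate outage were left open. A compact Toeplitz form for scalar gamma models was later given in [3].

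A second line lets the receiver exploit the spatial structure of the interference. Partial ZF was analyzed in [4]–[6], large MMSE arrays in [5], [7], and the ergodic rate of successive ZF in [8]. Starting from the fixed-interferer formula of Gao, Smith and Clark [9], the exact MMSE outage probability was found for one stream in [10] and for $M$ streams in [11]. These are the closest results to ours. They again concern one scalar SINR, and they give a transmission capacity of order $\epsilon^{1/\lfloor N/M\rfloor}$. The mutual information of the full link has been treated for finitely many interferers of fixed powers [12]. To our knowledge, its exact distribution in a Poisson field has not been found, and the converse bounds in [1], [5], [6] each concern a particular receiver.

In this paper, we first extend [1, Theorem 1] from a scalar SINR to a matrix of any size (Theorem 1). This yields the joint eigenvalue density and the outage probability of joint decoding (Theorem 2). We then prove a throughput bound for all open-loop schemes and show that its constant is asymptotically sharp (Theorem 3). Finally, we find the small-$\epsilon$ transmission capacity of joint decoding, including its constant (Theorem 4), and the best exponent of $\epsilon$ that any open-loop scheme can reach (Theorem 5).

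## II. System Model

The active transmitters form a planar PPP of intensity $\lambda$, which includes the ALOHA access probability. Each node has $N$ antennas, each link has length $r$, and $\alpha>2$. Channel matrices are independent, quasi-static, and have i.i.d. $\mathcal{CN}(0,1)$ entries. The typical receiver is at the origin and its transmitter has index $0$. Put
$$\delta=\frac2\alpha,\qquad \Lambda=\lambda\pi r^2,\qquad \eta_n=\frac{\Gamma(1-\delta)\Gamma(n+\delta)}{\Gamma(n)}.$$
An interferer at $D_k$ has relative power $p_k=(r/|D_k|)^\alpha$. These powers form a PPP on $(0,\infty)$ with intensity $\Lambda\mu$, where $\mu(dp)=\delta p^{-\delta-1}dp$, and $\sum_kp_k<\infty$ almost surely (a.s.). We will use
$$\int_0^\infty\frac{px}{1+px}\,\mu(dp)=\eta_1x^\delta,\qquad \eta_1=\frac{\pi\delta}{\sin\pi\delta}. \tag{1}$$

Throughout, all nodes use Gaussian codebooks and other links are treated as noise. As in [10], [11], the receiver knows its own channel and the interference covariance. Our upper bounds therefore also apply to the less informed receivers of [1].

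### A. Spatial Multiplexing with Joint Decoding

Each node sends $M\le N$ streams of equal power. With transmit signal-to-noise ratio $\rho$ and $\sigma^2=Mr^\alpha/\rho$, the *SINR matrix* and the mutual information are
$$\mathbf F=\mathbf H_0^\dagger\Big(\sigma^2\mathbf I+\sum_kp_k\mathbf H_k\mathbf H_k^\dagger\Big)^{-1}\mathbf H_0,\qquad C=\log_2\det(\mathbf I+\mathbf F), \tag{2}$$
where each $\mathbf H_k$ is $N\times M$.

### B. General Open-Loop Schemes

An *open-loop scheme* uses blocks of $\tau$ slots. Node $k$ sends the $N\times\tau$ matrix $V_k(\mathbf x_k)$, where $\mathbf x_k$ is a real standard Gaussian vector. The real-linear maps $V_k$ are i.i.d. and independent of locations and channels. They satisfy $0<\mathrm E\|V_k\|^2<\infty$ in Hilbert–Schmidt norm. This covers spatial multiplexing with any power allocation, orthogonal space-time block codes, spreading and random power control.

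Here $\mathbf H_k$ is $N\times N$. Let $\mathbf G_k$ be the real matrix, with $2N\tau$ rows, of the map $\mathbf x\mapsto\mathbf H_kV_k(\mathbf x)$. With normalized noise power $\sigma^2\ge0$,
$$\mathbf Z=\sigma^2\mathbf I+\sum_kp_k\mathbf G_k\mathbf G_k^T,\qquad \mathbf F=\mathbf G_0^T\mathbf Z^{-1}\mathbf G_0,\qquad C=\frac1{2\tau}\log_2\det(\mathbf I+\mathbf F). \tag{3}$$
Inverses are taken on the range $\mathcal S$ of $\mathrm E[\mathbf G_0\mathbf G_0^T]$. Almost surely $\mathcal S$ contains the range of every $\mathbf G_k$, and $\mathbf Z$ is invertible on $\mathcal S$ by the law of large numbers.

### C. Performance Measures

At link rate $R>0$, the outage probability, throughput and transmission capacity are
$$P_{\rm out}=\Pr(C\le R),\qquad \mathrm T=\lambda R(1-P_{\rm out}),\qquad \mathrm c(\epsilon)=R(1-\epsilon)\sup\{\lambda:P_{\rm out}\le\epsilon\}.$$

## III. Outage Probability: Exact Analysis

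To treat all receivers together, we consider the general form
$$\mathbf F=\mathbf H_0^\dagger\Big(\sigma^2\mathbf I_N+\Upsilon\mathbf Y\mathbf Y^\dagger+\sum_kp_k\mathbf H_k\mathbf H_k^\dagger\Big)^{-1}\mathbf H_0. \tag{4}$$
The independent Gaussian matrices $\mathbf H_0$, $\mathbf Y$ and $\mathbf H_k$ have $N$ rows and, respectively, $M\ge1$, $u\ge0$ and $n\ge1$ columns. The term with $\Upsilon\ge0$ models self-interference, and $M>N$ is allowed. Table I lists the main special cases.

**Table I. Special cases of (4).**

| Setting | Parameters |
|---|---|
| MRC and ZF [1] | $N=1$, and $M$ is the gamma shape parameter of the desired signal |
| MMSE with $n$ streams [10], [11] | $M=1$, $u=n-1$, $\Upsilon=1$ |
| Joint decoding (2) | $n=M$, $u=0$ |

Write $\Delta(t)=\prod_{i<j}(t_j-t_i)$ and $v_M=\prod_{k=0}^{M-1}k!$. For $t\in(0,\infty)^M$, let $[g]_t$ be the divided difference of $g$ at the nodes $t_1,\dots,t_M$, each repeated $n$ times. For nonzero $a\in\{0,\dots,n\}^M$, with $|a|=\sum_ja_j$, define
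$$q_a(t)=(-1)^{|a|-1}\eta_1\big[x^{nM-1-|a|+\delta}\big]_t\prod_{j=1}^M\binom n{a_j}t_j^{a_j}. \tag{5}$$
These numbers are positive (Appendix A). Let $\nu=(\nu_1,\dots,\nu_M)$ be the random vector of nonnegative integers with generating function
$$\mathrm E[z^\nu]=\exp\Big(\sigma^2\sum_jt_j(z_j-1)+\Lambda\sum_{a\ne0}q_a(t)(z^a-1)\Big)\prod_j\Big(\frac{1+\Upsilon t_jz_j}{1+\Upsilon t_j}\Big)^u, \tag{6}$$
where $z^a=\prod_jz_j^{a_j}$.

**Theorem 1.** *Let $\mathbf F$ have the form (4), let $\mathbf T=\mathrm{diag}(t)$, and let $J$ be the number of positive eigenvalues of $\mathbf F-\mathbf T$. If the $t_j$ are distinct, then for every $w$,*
$$\mathrm E[w^J]=\frac1{\Delta(t)}\sum_{\pi\in S_M}\mathrm{sgn}(\pi)\prod_jt_j^{\pi(j)-1}\;\mathrm E\big[w^{\#\{j:\ \nu_j+\pi(j)\le N\}}\big], \tag{7}$$
*where $S_M$ is the symmetric group. If $t_1=\dots=t_M=\beta$, then*
$$\mathrm E[w^J]=\frac1{v_M}\,\mathrm E\big[\Delta(\nu_1+1,\dots,\nu_M+M)\,w^{\#\{j:\ \nu_j+j\le N\}}\big]. \tag{8}$$

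*Proof:* See Appendix A. ∎

Both expressions are finite closed forms. To see this, write the power of $w$ as a product of $M$ factors $1+(w-1)\mathbf 1\{\cdot\}$ and expand. Each term is a finite combination of derivatives of (6) at a point of $\{0,1\}^M$, and is therefore an exponential times a polynomial in $\lambda$. If $f_1\ge\dots\ge f_M$ are the eigenvalues of $\mathbf F$, then (8) gives every eigenmode outage probability through $\Pr(f_i\le\beta)=\Pr(J<i)$.

The earlier theorems are the cases in which one dimension equals one:

- For $N=1$, the only nonzero eigenvalue of $\mathbf F$ is the SINR of [1, Theorem 1], after division by the signal scale parameter. That theorem is thus the case $N=1$ of (8), for the integer values of $u$ used in [1]. Non-integer $n$ is also covered, since scalar interference depends on $(\lambda,n)$ only through $\lambda\eta_n$.
- For $M=1$, (8) reads $\Pr(\mathbf F>\beta)=\Pr(\nu_1<N)$, which is the MMSE result of [10], [11].

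*Example:* Take $N=M=n=2$ and $\sigma^2=u=0$, and put $y=\Lambda\eta_2\beta^\delta$. By (8) and the exchangeability of $\nu$, we have $\Pr(J=2)=\Pr(\nu=0)$ and $\mathrm E[J]=2\Pr(\nu_1=0)+\mathrm E[\nu_2\mathbf 1\{\nu_1=1\}]$. Hence
$$\Pr(f_2>\beta)=e^{-(2+\delta)(3+\delta)y/6},$$
$$\Pr(f_1\le\beta)=1-e^{-y}\Big(2+\frac{2\delta y(1-\delta+\delta y)}{1+\delta}\Big)+e^{-(2+\delta)(3+\delta)y/6}.$$

### A. Outage Probability of Joint Decoding

Since Theorem 1 allows unequal thresholds, it determines the entire law of $\mathbf F$. Define
$$\mathcal D[g](t)=\frac{\Delta(t)}{M!\,v_M^2}\,\frac{\partial^{M^2}\big(\Delta(t)g(t)\big)}{\partial t_1^M\cdots\partial t_M^M},\qquad \mathcal O_R=\Big\{t\in(0,\infty)^M:\prod_j(1+t_j)\le2^R\Big\}.$$

**Theorem 2.** *Let $M\le N$ in (4), and let*
$$S(t)=\Pr(\mathbf F\succ\mathbf T)=\frac1{\Delta(t)}\sum_{\pi\in S_M}\mathrm{sgn}(\pi)\prod_jt_j^{\pi(j)-1}\,\Pr\big(\nu_j\le N-\pi(j)\ \text{for all }j\big). \tag{9}$$
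*The unordered eigenvalues of $\mathbf F$ have joint density $(-1)^M\mathcal D[S]$. In particular, joint decoding has outage probability*
$$P_{\rm out}=(-1)^M\int_{\mathcal O_R}\mathcal D[S](t)\,dt. \tag{10}$$

*Proof:* See Appendix B. ∎

The integrand in (10) is an elementary function, and the integral has dimension $M$ regardless of $N$. The law of $\mathbf F$ is unitarily invariant, so Theorem 2 also determines the joint law of the $M$ per-stream MMSE SINRs $1/[(\mathbf I+\mathbf F)^{-1}]_{jj}-1$. The result in [11] gives their marginals.

## IV. Network Throughput: Asymptotic Analysis

We now ask how much throughput an open-loop scheme can draw from $N$ antennas. Define
$$\gamma=\max_{x>0}\frac{\log_2(1+x)}{x^\delta},\qquad c_*=\frac{\gamma}{\pi r^2\eta_1}.$$
For example, $c_*\approx0.235/r^2$ when $\alpha=4$.

**Theorem 3.** *For every open-loop scheme and all $N$, $\lambda$, $R$ and $\sigma^2$,*
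$$\mathrm T\le\lambda\,\mathrm E[C]\le c_*N. \tag{11}$$
*Conversely, for fixed $\rho$, single-stream transmission with suitable $\lambda$ and $R$ achieves*
$$\mathrm T=c_*N\big(1-O(\sqrt{\ln N/N})\big),\qquad P_{\rm out}\le N^{-1/2}.$$

*Proof:* See Appendix C. ∎

The single-stream limit follows from [7], [10]. The new part is the matching converse, from which we observe the following:

- Linear growth was shown to be best possible for MRC and ZF in [1, Proposition 1], and for single-stream MMSE in [5]. Theorem 3 proves it for all open-loop schemes and gives the exact constant.
- The bound covers the per-stream throughput of [1], measured in bits, because the stream rates of a linear receiver add up to at most $C$.
- We have $\mathrm c(\epsilon)\le c_*N$ for every scheme. For fixed $\epsilon$, one stream reaches $(1-\epsilon-o(1))c_*N$. The corresponding constants for MRC and ZF in [1] vanish as $\epsilon\to0$.

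## V. Transmission Capacity

In this section $\sigma^2=0$, the parameters $N$ and $R$ are fixed, and $\epsilon\to0$.

### A. Transmission Capacity of Spatial Multiplexing

Let $n=M\le N$ and $L=\lceil N/M\rceil$. Define
$$C_*(t)=\frac1{L!\,\Delta(t)}\sum_{\pi\in S_M}\mathrm{sgn}(\pi)\prod_jt_j^{\pi(j)-1}\sum_{a^1,\dots,a^L}q_{a^1}(t)\cdots q_{a^L}(t). \tag{12}$$
The inner sum runs over nonzero $a^k\in\{0,\dots,M\}^M$ such that $\sum_ka^k_j+\pi(j)>N$ for all $j$.

**Theorem 4.** *The constant $K=\int_{\mathcal O_R}\mathcal D[C_*](t)\,dt$ is finite and positive. Joint decoding satisfies $P_{\rm out}\sim K\Lambda^L$ as $\lambda\to0$, and*
$$\mathrm c(\epsilon)\sim\frac R{\pi r^2}\Big(\frac\epsilon K\Big)^{1/\lceil N/M\rceil}. \tag{13}$$

*Proof:* See Appendix D. ∎

The per-stream exponent is $1$ for MRC and ZF [1], and $1/\lfloor N/M\rfloor$ for MMSE [11]. Joint decoding therefore improves on MMSE in order of magnitude whenever $M$ does not divide $N$. For $N/2<M<N$, it raises the transmission capacity from order $\epsilon$ to order $\sqrt\epsilon$.

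### B. Transmission Capacity of General Open-Loop Schemes

The best order in (13) is $\epsilon^{1/N}$, attained at $M=1$. Coding across time and antennas improves on it.

**Theorem 5.** *Every open-loop scheme satisfies $\mathrm c(\epsilon)=O(\epsilon^{2/(\alpha N^2)})$. Cyclic antenna diversity combined with random spreading of a sufficiently large fixed length achieves*
$$\mathrm c(\epsilon)=\Theta\big(\epsilon^{2/(\alpha N^2)}\big).$$

*Proof:* See Appendix E. ∎

The converse rests on deep fades of the direct channel, as does the bound on the interference scaling exponent in [13]. The achievability proof uses the nearest-interferer cancelation of [4], [5]. Theorem 5 concerns the exponent only. The scheme needs a high SINR per symbol, so its advantage may appear only at very small $\epsilon$.

## VI. Conclusion

We extended the scalar outage formula of [1] to the full SINR matrix, and obtained the exact outage probability of joint decoding in a Poisson field. The scaling results give the following guidelines for open-loop networks:

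- With many antennas, one stream and an MMSE receiver achieve the maximum throughput to leading order.
- With $M$ streams and a strict outage constraint, joint decoding improves the order of the transmission capacity over MMSE exactly when $M$ does not divide $N$.
- As $\epsilon\to0$, transmit diversity with spreading attains the best possible order.

The converse bounds do not cover transmitters with channel knowledge, or receivers that decode interfering messages.

## Appendix

We use the following standard fact. Suppose a unitarily invariant signed measure $m$ on $d\times d$ Hermitian matrices has eigenvalue density $\Delta(x)\det[g_i(x_j)]/(d!\,v_d)$. Let $\mathbf S$ be normal, with distinct eigenvalues $s_k$. Then, whenever the integrals converge absolutely,
$$\int e^{\mathrm{tr}(\mathbf S\mathbf X)}m(d\mathbf X)=\frac{\det\big[\int g_i(x)e^{s_kx}dx\big]}{\Delta(s)}. \tag{14}$$
This combines two identities. The first is the Harish-Chandra–Itzykson–Zuber formula [14], $\mathrm E\,e^{\mathrm{tr}(\mathbf{SUXU}^\dagger)}=v_d\det[e^{s_kx_j}]/(\Delta(s)\Delta(x))$ for Haar unitary $\mathbf U$. The second is Andréief's identity, $\int\det[g_i(x_j)]\det[h_k(x_j)]\,dx=d!\det[\int g_ih_k]$.

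### A. Proof of Theorem 1

We first fix the interferer powers. Let $b_k\ge0$ be summable and let $\mathbf g_k$ be i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf I_N)$. Assume that $\mathbf Z=\sigma^2\mathbf I+\sum_kb_k\mathbf g_k\mathbf g_k^\dagger$ is a.s. invertible, and put $\mathbf F=\mathbf H_0^\dagger\mathbf Z^{-1}\mathbf H_0$. Define
$$Q(z)=e^{\sigma^2z}\prod_k(1+b_kz)=\sum_{k\ge0}e_kz^k.$$
Write $\langle g\rangle$ for the Taylor polynomial of $g$ at $0$ of degree at most $N-1$.

**Lemma 1.** *For distinct $t_j>0$,*
$$\mathrm E[w^J]=\frac1{\Delta(t)}\det\Big[t_j^{i-1}+(w-1)\frac{\langle z^{i-1}Q\rangle(t_j)}{Q(t_j)}\Big]_{i,j=1}^M. \tag{15}$$

The case $M=1$ is the formula of [9]. Step 2 below is the known derivative principle [15], [16], which was applied to differences of Wishart matrices in [17]. The passage from eigenvalue counts to discrete variables is in the spirit of the duality in [18].

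*Proof:* Given $\mathbf Z$, the determinant of $\mathbf F-\mathbf T$ is a nonzero polynomial in the real coordinates of $\mathbf H_0$. So $\mathbf F-\mathbf T$ is a.s. nonsingular, and the law of $J$ is continuous under small perturbations of $\mathbf Z$ and $t$. Appending the weights $\varsigma2^{-k}$ and letting $\varsigma\to0$, we may assume that infinitely many $b_k$ are positive.

*Step 1.* Let $\mathbf A=\mathbf H_0\mathbf T^{-1}\mathbf H_0^\dagger-\mathbf Z$ and $\mathbf W=\mathbf Z^{-1/2}\mathbf H_0\mathbf T^{-1/2}$. Then $\mathbf F-\mathbf T$ is congruent to $\mathbf W^\dagger\mathbf W-\mathbf I$, and $\mathbf A$ is congruent to $\mathbf W\mathbf W^\dagger-\mathbf I$. Hence $J$ is also the number of positive eigenvalues of $\mathbf A$.

*Step 2.* For anti-Hermitian $\mathbf S$ with eigenvalues $s_k$, Gaussian integration gives
$$\mathrm E\,e^{\mathrm{tr}(\mathbf{SA})}=\prod_{k=1}^N\psi(s_k),\qquad \psi(z)=\mathrm E\,e^{zA_{11}}=\frac1{Q(z)\prod_j(1-z/t_j)}.$$
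In a strip around the imaginary axis, $\psi$ is analytic and decays faster than any power. So $A_{11}$ has a Schwartz density $\omega$. Let $\omega_k=(-d/dx)^k\omega$, so that $\int\omega_k(x)e^{sx}dx=s^k\psi(s)$. By (14) and uniqueness of Fourier transforms, $\mathbf A$ has eigenvalue density $\Delta(x)\det[\omega_{k-1}(x_j)]/(N!\,v_N)$.

*Step 3.* Andréief's identity now gives $\mathrm E[w^J]=\det(\mathbf P+(w-1)\mathbf B)$, where, for $0\le i,k<N$,
$$P_{ik}=\int_{-\infty}^\infty\frac{x^i}{i!}\omega_k(x)\,dx,\qquad B_{ik}=\int_0^\infty\frac{x^i}{i!}\omega_k(x)\,dx.$$
Integrating by parts, $P_{ik}$ is the coefficient of $z^{i-k}$ in $\psi$. Thus $\mathbf P$ is unit lower triangular and Toeplitz, and $(\mathbf P^{-1})_{ki}$ is the coefficient of $z^{k-i}$ in $1/\psi$.

The variable $A_{11}$ is a sum of independent exponentials with rates $t_l$, minus an independent $Z_{11}\ge0$ with Laplace transform $1/Q$. For $x>0$, it follows that
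$$\omega(x)=\sum_{l=1}^M\xi_le^{-t_lx},\qquad \xi_l=\frac{t_l}{Q(t_l)\prod_{j\ne l}(1-t_l/t_j)}.$$
Therefore $\mathbf B=\mathbf{UV}$, with $U_{il}=\xi_lt_l^{-i-1}$ and $V_{jk}=t_j^k$.

*Step 4.* Sylvester's identity gives $\mathrm E[w^J]=\det(\mathbf I_M+(w-1)\mathbf V\mathbf P^{-1}\mathbf U)$. Let $\mathcal L_l(z)=\prod_{j\ne l}(t_j-z)/(t_j-t_l)$ be the Lagrange polynomials. Then
$$(\mathbf V\mathbf P^{-1}\mathbf U)_{jl}=\frac{\xi_l}{t_l}\Big\langle\frac1{\psi(z)(1-z/t_l)}\Big\rangle(t_j)=\frac{\langle\mathcal L_lQ\rangle(t_j)}{Q(t_l)}.$$
Conjugation by $\mathrm{diag}(Q(t_j))$ replaces the denominator by $Q(t_j)$, and the identity matrix has entries $\mathcal L_l(t_j)$. Finally, multiply on the right by the matrix $(t_l^{i-1})_{l,i}$, whose determinant is $\Delta(t)$. Since $\sum_l\mathcal L_l(z)t_l^{i-1}=z^{i-1}$, we obtain (15). ∎

Now let $\nu_1,\dots,\nu_M$ be independent, with $\Pr(\nu_j=k)=e_kt_j^k/Q(t_j)$. The $(i,j)$ entry of (15) equals $t_j^{i-1}\mathrm E[w^{\mathbf 1\{\nu_j+i\le N\}}]$. Expanding the determinant gives (7) for fixed powers.

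The same entry equals $g_i(t_j)/Q(t_j)$, where $g_i(t)=\sum_ke_kt^{k+i-1}w^{\mathbf 1\{k+i\le N\}}$ is entire. As all $t_j\to\beta$, the right side of (15) tends to
$$\frac{\det\big[g_i^{(j-1)}(\beta)/(j-1)!\big]}{Q(\beta)^M}=\mathrm E\Big[\det\Big[\binom{\nu_i+i-1}{j-1}\Big]\,w^{\#\{i:\ \nu_i+i\le N\}}\Big].$$
The last determinant is $\Delta(\nu_1+1,\dots,\nu_M+M)/v_M$, which gives (8) for fixed powers.

It remains to average over the PPP. In (4), the weights are $\Upsilon$, repeated $u$ times, and each $p_k$, repeated $n$ times. The generating function $Q(t_jz)/Q(t_j)$ shows that $\nu_j$ is a sum of independent terms:

- a Poisson variable of mean $\sigma^2t_j$;
- a binomial variable with parameters $u$ and $\Upsilon t_j/(1+\Upsilon t_j)$;
- for each interferer of power $p$, a binomial variable $a_j$ with parameters $n$ and $pt_j/(1+pt_j)$.

Call $a=(a_1,\dots,a_M)$ the *mark* of that interferer. By the marking theorem [19], the numbers of interferers carrying the various nonzero marks are independent Poisson variables. Their means are $\Lambda q_a$, where
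$$q_a=\int_0^\infty\prod_j\binom n{a_j}\frac{(pt_j)^{a_j}}{(1+pt_j)^n}\,\mu(dp)>0. \tag{16}$$
This proves (6). It also shows that $\nu$ has all moments, so (7) and (8) may be averaged.

To evaluate (16), note that $[1/(1+px)]_t=(-p)^{nM-1}/\prod_j(1+pt_j)^n$, and that $[\,\cdot\,]_t$ annihilates polynomials of degree below $nM-1$. Polynomial division then gives, for $1\le m\le nM$,
$$\frac{p^m}{\prod_j(1+pt_j)^n}=(-1)^{m-1}\Big[x^{nM-m-1}\frac{px}{1+px}\Big]_t.$$
Taking $m=|a|$ and integrating by (1) yields (5). ∎

### B. Proof of Theorem 2

Equation (9) is the coefficient of $w^M$ in (7). For the density, we again start with fixed powers.

**Lemma 2.** *In the setting of Lemma 1, with $M\le N$, the eigenvalues of $\mathbf F$ have density*
$$\mathcal D[\Pr(\mathbf F\prec\mathbf T)]=(-1)^M\mathcal D[\Pr(\mathbf F\succ\mathbf T)].$$

*Proof:* Put $D_i(t)=t^{i-1}-\langle z^{i-1}Q\rangle(t)/Q(t)$. Setting $w=0$ in (15) gives $\Pr(\mathbf F\prec\mathbf T)=\det[D_i(t_j)]/\Delta(t)$. By unitary invariance, this holds for every $\mathbf T\succ0$ with distinct eigenvalues $t$.

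Each $D_i$ vanishes at $0$ to order at least $N\ge M$. Its derivatives grow at most polynomially, because $1/Q(t)=\mathrm E\,e^{-tZ_{11}}$ has bounded derivatives on $[0,\infty)$. Hence $D_i^{(M)}$ has Laplace transform $s^M\hat D_i(s)$, where $\hat D_i$ is the Laplace transform of $D_i$.

For $\mathbf S\succ0$, a translation of $\mathbf T$ gives
$$\int_{\mathbf T\succ0}e^{-\mathrm{tr}(\mathbf{ST})}\Pr(\mathbf F\prec\mathbf T)\,d\mathbf T=\mathrm E\big[e^{-\mathrm{tr}(\mathbf{SF})}\big]\int_{\mathbf T\succ0}e^{-\mathrm{tr}(\mathbf{ST})}d\mathbf T.$$
Lebesgue measure $d\mathbf T$ has eigenvalue density proportional to $\Delta(t)^2$. Applying (14) to both integrals,
$$\mathrm E\big[e^{-\mathrm{tr}(\mathbf{SF})}\big]=\frac{\det[\hat D_i(s_k)]}{\det[(i-1)!\,s_k^{-i}]}=\frac{\det[s_k^M\hat D_i(s_k)]}{v_M\,\Delta(-s)}.$$
By (14) again, this is the Laplace transform of the invariant measure with eigenvalue density
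$$\frac{\Delta(t)\det[D_i^{(M)}(t_j)]}{M!\,v_M^2}=\mathcal D[\Pr(\mathbf F\prec\mathbf T)].$$
Uniqueness of Laplace transforms gives the first expression. The second follows because $\Pr(\mathbf F\succ\mathbf T)=\det[t_j^{i-1}-D_i(t_j)]/\Delta(t)$ and the $M$th derivative of $t^{i-1}$ vanishes. ∎

Lemma 2 survives integration over the powers against any $\sigma$-finite measure, provided the integrated probability is finite and smooth at points $t$ with distinct positive coordinates. To see this, pair the identity with a test function compactly supported on such points, move the derivatives onto the test function, and apply Fubini's theorem. The function $S$ is smooth there by (5), (6) and (9). This gives the density, and (10) follows. ∎

### C. Proof of Theorem 3

We begin with the trace inequality familiar from multiuser detection [20]. In the notation of (3),
$$\sum_kp_k\,\mathrm{tr}(\mathbf G_k^T\mathbf Z^{-1}\mathbf G_k)=\mathrm{tr}\Big(\mathbf Z^{-1}\sum_kp_k\mathbf G_k\mathbf G_k^T\Big)\le2N\tau.$$
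The Mecke formula [19] states that $\mathrm E\sum_{x\in\Phi}h(x,\Phi)=\int\mathrm E\,h(x,\Phi\cup\{x\})\,m(dx)$, for a PPP $\Phi$ of intensity $m$ and any $h\ge0$. Because the scheme is open-loop, $\mathbf G_0$ has the same law as each $\mathbf G_k$ and is independent of $\mathbf Z$. It can therefore serve as the mark of the added point. Taking expectations and using the matrix inversion lemma and (1),
$$\begin{aligned}2N\tau&\ge\Lambda\int\mathrm E\big[p\,\mathrm{tr}\big(\mathbf G_0^T(\mathbf Z+p\,\mathbf G_0\mathbf G_0^T)^{-1}\mathbf G_0\big)\big]\mu(dp)\\&=\Lambda\int\mathrm E\,\mathrm{tr}\big(p\mathbf F(\mathbf I+p\mathbf F)^{-1}\big)\,\mu(dp)=\Lambda\eta_1\,\mathrm E\,\mathrm{tr}(\mathbf F^\delta).\end{aligned}$$
By the definition of $\gamma$, we have $C\le\gamma\,\mathrm{tr}(\mathbf F^\delta)/(2\tau)$. Hence $\lambda\mathrm E[C]\le c_*N$. Markov's inequality gives $R(1-P_{\rm out})\le\mathrm E[C]$, which proves (11).

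For achievability, let $\beta$ be a maximizer in the definition of $\gamma$, and set $R=\log_2(1+\beta)$. Take $M=n=1$ and $u=0$ in Theorem 1. Then $P_{\rm out}=\Pr(\nu_1\ge N)$, where $\nu_1$ is Poisson with mean $m=\sigma^2\beta+\Lambda\eta_1\beta^\delta$. For large $N$, choose $\lambda$ so that $m=N-\sqrt{N\ln N}$. The Chernoff bound gives
$$P_{\rm out}\le e^{-(N-m)^2/(2N)}=N^{-1/2},$$
while $\lambda R=c_*(m-\sigma^2\beta)$. ∎

### D. Proof of Theorem 4

Let $\mathbf F_p$ be the SINR matrix when there are exactly $L$ interferers, with powers $p_1>\dots>p_L$. It is well defined because $LM\ge N$. Below, integrals over $p$ are taken against $\mu^{\otimes L}$ on this ordered region. Fix distinct $t_j>0$.

By (7) with $w=0$, the probability $\Pr(\mathbf F\prec\mathbf T)$ is a signed sum of probabilities of the events $\{\nu_j+\pi(j)>N\text{ for all }j\}$. Each event forces some $\nu_j\ge N$, and one interferer adds at most $M$ to $\nu_j$. So at least $L$ interferers must have nonzero marks. The number of such interferers is Poisson with mean $\Lambda\sum_aq_a$, and therefore
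$$\Pr(\mathbf F\prec\mathbf T)=\Lambda^LC_*(t)+O(\Lambda^{L+1}). \tag{17}$$
The same signed sum holds for $\mathbf F_p$ by Lemma 1, and there all $L$ marks must be nonzero. Integrating by (16),
$$\int\Pr(\mathbf F_p\prec\mathbf T)=C_*(t). \tag{18}$$

The $L$ largest powers of the PPP have density $\Lambda^Le^{-\Lambda p_L^{-\delta}}$ with respect to $\mu^{\otimes L}$. So for any Borel set $\mathcal A$ of matrices,
$$\Lambda^{-L}\Pr(\mathbf F\in\mathcal A)=\int h_\Lambda(p;\mathcal A),\qquad h_\Lambda(p;\mathcal A)=e^{-\Lambda p_L^{-\delta}}\Pr(\mathbf F\in\mathcal A\mid p_1,\dots,p_L).$$
Given $p$, the covariance of the remaining interferers has expected trace $\Lambda NM\int_0^{p_L}x\,\mu(dx)$, which tends to $0$. Hence $h_\Lambda(p;\mathcal A)\to\Pr(\mathbf F_p\in\mathcal A)$ whenever $\mathbf F_p$ a.s. avoids the boundary of $\mathcal A$.

This applies to the outage set $\mathcal A_0=\{\mathbf X\succeq0:\det(\mathbf I+\mathbf X)\le2^R\}$ and to $\mathcal A_1=\{\mathbf X\succeq0:\mathbf X\prec\mathbf T\}$. Choose all $t_j>2^R$, so that $\mathcal A_0\subset\mathcal A_1$. Then $h_\Lambda(p;\mathcal A_0)\le h_\Lambda(p;\mathcal A_1)$. By (17) and (18), the integrals of these majorants converge to the integral of their limit. The generalized dominated convergence theorem gives
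$$\Lambda^{-L}P_{\rm out}\to\int\Pr(\mathbf F_p\in\mathcal A_0)\le C_*(t)<\infty.$$
The limit is positive, since a sufficiently small $\mathbf H_0$ causes an outage for every $p$. It equals $K$ by (18) and the integrated form of Lemma 2. Finally, $P_{\rm out}$ is nondecreasing in $\lambda$, so inversion gives (13). ∎

### E. Proof of Theorem 5

Put $d=N^2$. We may write $p_k=(\Lambda/\Gamma_k)^{1/\delta}$, where $\Gamma_1<\Gamma_2<\cdots$ is a unit-rate Poisson process. The variable $\|\mathbf H_0\|_F^2$ is gamma distributed with shape $d$. Thus $\Pr(\|\mathbf H_0\|_F^2\le y)$ is at most $y^d/d!$, and is asymptotic to this bound as $y\to0$. It suffices to prove that $P_{\rm out}$ has order at least $\Lambda^{d/\delta}$ for every scheme, and order at most $\Lambda^{d/\delta}$ for one scheme.

*1) Converse:* In (3) we have $\mathbf Z=\Lambda^{1/\delta}\mathbf Z_1$, where the law of $\mathbf Z_1$ does not depend on $\Lambda$. Choose $z,v>0$ so that each of the events $\{\mathbf Z_1\succeq z\mathbf I\text{ on }\mathcal S\}$ and $\{\|V_0\|^2\le v\}$ has probability at least $1/2$. These events are independent of each other and of $\mathbf H_0$. On their intersection,
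$$C\le\frac{\mathrm{tr}\,\mathbf F}{2\tau\ln2}\le\frac{v\,\|\mathbf H_0\|_F^2}{2\tau z\Lambda^{1/\delta}\ln2}.$$
Hence $P_{\rm out}\ge\frac14\Pr(\|\mathbf H_0\|_F^2\le c\Lambda^{1/\delta})$ for a constant $c>0$. The right side has order $\Lambda^{d/\delta}$.

*2) Achievability:* Let $\kappa=\lceil d/\delta\rceil$, and fix an integer $\ell>\kappa+d$. Node $k$ draws a signature $\mathbf s_k$ uniformly from the unit sphere of $\mathbb C^\ell$. It sends one complex symbol over $\tau=\ell N$ slots, transmitting each chip from each antenna in turn. Its stacked channel vector is $\mathbf s_k\otimes\mathrm{vec}(\mathbf H_k)$.

Project $\mathbf s_0$ onto the orthogonal complement of $\mathbf s_1,\dots,\mathbf s_\kappa$, and let $\mathbf w$ be the unit vector along this projection. The filter $\mathbf w\otimes\mathrm{vec}(\mathbf H_0)/\|\mathbf H_0\|_F$ removes the $\kappa$ nearest interferers. Since $|\mathbf w^\dagger\mathbf s_k|\le1$, its output SINR is at least
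$$\frac{B\,\|\mathbf H_0\|_F^2}{\Lambda^{1/\delta}I},\qquad B=|\mathbf w^\dagger\mathbf s_0|^2,\qquad I=\sum_{k>\kappa}\Gamma_k^{-1/\delta}E_k.$$
Here $E_k=|\mathrm{vec}(\mathbf H_0)^\dagger\mathrm{vec}(\mathbf H_k)|^2/\|\mathbf H_0\|_F^2$ are i.i.d. unit exponentials, independent of $\mathbf H_0$. The variable $B$ has the $\mathrm{Beta}(\ell-\kappa,\kappa)$ distribution, and $B$, $I$ and $\mathbf H_0$ are independent.

The mutual information $C$ is at least $\tau^{-1}\log_2(1+\mathrm{SINR})$. With $\beta=2^{\tau R}-1$, we obtain
$$P_{\rm out}\le\frac{\beta^d\Lambda^{d/\delta}}{d!}\,\mathrm E[B^{-d}]\,\mathrm E[I^d].$$
The first expectation is finite because $\ell-\kappa>d$. For the second, Minkowski's inequality gives
$$\mathrm E[I^d]^{1/d}\le(d!)^{1/d}\sum_{k>\kappa}\Big(\frac{\Gamma(k-d/\delta)}{\Gamma(k)}\Big)^{1/d}.$$
Every term is finite because $k>d/\delta$. The terms decay as $k^{-1/\delta}$, which is summable because $\delta<1$. ∎
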